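\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dD}{\dot\Delta}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sB}{\dot{\mathscr{B}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Helicoidal Euler flows in critical spaces]
{A short proof of global well-posedness for helicoidal Euler flows in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abidi and Sakrani stated a global well-posedness theorem for the three-dimensional Euler equations with helicoidal data, in critical Besov norms that are summed over the vertical Fourier modes. We give a short proof of global existence and uniqueness under weaker hypotheses, with a double exponential bound on the horizontal Besov norms of the vorticity. The only part of their statement that we do not recover is the bound on the sum over the vertical modes. An explicit example shows that this part is false.
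\end{abstract}

\maketitle

\noindent{\bf AMS Subject Classifications}: 35Q31, 76B03.\\
{\bf Keywords}: Euler equations; Helicoidal symmetry; Critical Besov spaces.

\section{Introduction}

We study the incompressible Euler system
$$
{\rm(E)}\qquad
\left\{\begin{array}{l}
\partial_t u+(u\cdot\nabla)u+\nabla\Pi=0,\\
\dv u=0,\\
u_{|t=0}=u^0,
\end{array}\right.
$$
for velocities $u=(u_1,u_2,u_z)$ on $\RR^3$ that are $2\pi$-periodic in the vertical variable. Points are written $(x,z)\in D=\RR^2\times(\RR/2\pi\ZZ)$, and $\omega=\curl u$ is the vorticity.

A smooth solution persists as long as $\int_0^t\|\omega\|_{L^\infty}$ is finite \cite{BKM}. The logarithmic inequality behind this criterion is not available at critical regularity. In two dimensions, Vishik \cite{V} overcame this by showing that a Besov norm of index zero of a transported function grows at most linearly in $\int_0^t\|\nabla u\|_{L^\infty}$. Hmidi and Keraani \cite{HK} gave another proof of that estimate, and their method was extended to axisymmetric flows without swirl in \cite{AHK}.

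Helicoidal flows form a second three-dimensional class in which a scalar is transported. As in \cite{AS}, we normalize the pitch to one. Let $R_s$ be the rotation of angle $s$ about the vertical axis, and put $x^\perp=(-x_2,x_1)$ and $h=(x^\perp,1)$.

\begin{definition}
A function $f$ is \emph{invariant} if $f(R_sx,z+s)=f(x,z)$ for all $s$. It is then determined by its \emph{profile} $f(\cdot,0)$. A vector field $u$ is \emph{invariant} if $u(R_sx,z+s)=R_su(x,z)$ for all $s$. It is \emph{helicoidal} if moreover $u\cdot h=0$.
\end{definition}

Global helicoidal solutions were constructed by Dutrifoy \cite{Du} and by Ettinger and Titi \cite{ET} in domains with bounded cross-section. For the whole space see Danchin \cite{Da}, Bronzi, Lopes Filho and Nussenzveig Lopes \cite{BLN}, and Guo and Zhao \cite{GZ}; for exterior cylinders see Ding, Li and Niu \cite{DLN}. These works concern smooth solutions, or weak solutions with vorticity in Lebesgue or Lorentz spaces.

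The critical case is the subject of Abidi and Sakrani \cite{AS}. Let $\dD_j$ be the homogeneous dyadic blocks in the variable $x$, and let $f_n(x)$ be the Fourier coefficients of $f$ in $z$. They use the norms
$$
\|f\|_{\sB^0_{p,1}}=\sum_{n\in\ZZ}\|f_n\|_{\dot B^0_{p,1}(\RR^2)}
=\sum_{n\in\ZZ}\sum_{j\in\ZZ}\|\dD_jf_n\|_{L^p(\RR^2)} .
$$
Theorem 1.1 of \cite{AS} considers helicoidal divergence free data such that
\begin{equation}\label{AS}
\begin{gathered}
(1,x_1,x_2)u^0\in L^2(D),\\
\omega^0_z\in\sB^0_{1,1},\qquad \omega^0\in\sB^0_{2,1},\qquad (1,x_1,x_2)\omega^0\in\sB^0_{\infty,1}.
\end{gathered}
\end{equation}
It asserts that (E) has a unique global solution for which these norms stay locally bounded in time, with an exponential bound for the first and a triple exponential bound for the other three.

\emph{In this form the statement is false}, because the sum over $n$ need not stay bounded on any time interval (Theorem \ref{T2}). All the rest is true, with a better bound, once that sum is replaced by a supremum in $z$. We set
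$$
\|f\|_{\cB_p}=\sum_{j\in\ZZ}\,\sup_z\|\dD_jf(\cdot,z)\|_{L^p(\RR^2)},
$$
so that
\begin{equation}\label{compare}
\sup_n\|f_n\|_{\dot B^0_{p,1}}\le\|f\|_{\cB_p}\le\|f\|_{\sB^0_{p,1}} .
\end{equation}

\begin{theorem}\label{T1}
Let $u^0$ be a helicoidal divergence free field with $(1,x_1,x_2)u^0\in L^2(D)$, $\omega^0_z\in\cB_1$, $\omega^0\in\cB_2$ and $(1,x_1,x_2)\omega^0\in\cB_\infty$. Then {\rm(E)} has a global helicoidal solution $u\in C(\RR_+;L^2)$ such that, for all $t\ge0$,
$$
\|(1,x_1,x_2)u(t)\|_{L^2\cap L^\infty}\le C_0e^{C_0t}
$$
and
$$
\|\omega_z(t)\|_{\cB_1}+\|\omega(t)\|_{\cB_2}+\|(1,x_1,x_2)\omega(t)\|_{\cB_\infty}+\|\nabla u(t)\|_{L^\infty}\le C_0\exp(e^{C_0t}).
$$
The constant $C_0$ depends only on the above norms of the data. The solution is unique among all solutions on $D$, symmetric or not, with $u\in L^\infty_{loc}(\RR_+;L^2)$ and $\omega\in L^\infty_{loc}(\RR_+;L^2\cap L^\infty)$.
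\end{theorem}

\begin{theorem}\label{T2}
There is a helicoidal divergence free field $u^0\in C^1_c(D)$ satisfying \eqref{AS} whose solution obeys, for some $c>0$, all $p\in[1,\infty]$ and all small $t>0$,
$$
\|\omega_z(t)\|_{\sB^0_{p,1}}\ge c\,t^{-1/9}|\log t|^{-2}.
$$
\end{theorem}

\begin{remark}
By \eqref{compare}, Theorem \ref{T1} applies to all data satisfying \eqref{AS}, and it bounds each Fourier coefficient in the Besov norms of \cite{AS}, uniformly in $n$. Its uniqueness class contains that of \cite{AS}. Hence for the datum of Theorem \ref{T2} there is no solution in the class of \cite{AS}.

The gap in \cite{AS} is in the proof of Proposition 4.2. There the $n$-th coefficient of $\omega(t)$ is identified with the solution of a transport system issued from the $n$-th coefficient of $\omega^0$. But the transporting field depends on $z$, so it mixes the modes. We refer throughout to the arXiv text of June 2015.
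\end{remark}

\noindent{\bf Scheme of the proof and organization of the paper.}
The vorticity is determined by the profile $w$ of $\omega_z$, which is transported by an area-preserving flow of the plane. We collect the three Besov norms in one norm $N(w)$ and prove two estimates. First, $N(w)$ grows at most linearly with the time integral of the Lipschitz norm of the planar velocity (Lemma \ref{comp}). Second, that Lipschitz norm is bounded by $N(w)$ and the weighted energy (Lemma \ref{BS}). Both estimates are linear, so Picard's iteration converges on all of $\RR_+$ at once. We need no paraproducts, commutator estimates, smoothing of the data, local existence theorem or continuation criterion, and we use no lemma of \cite{AS}.

Several ingredients come from earlier work. The planar reduction is that of \cite{ET,AS}. Lemma \ref{comp} is a weighted form of Vishik's estimate, proved by his almost-orthogonality argument. The vertical mean of the Biot--Savart law is treated separately in \cite{BLN}, and exponential bounds on $\|u\|_{L^\infty}$ appear in \cite{Da,AS}. Iterating the transport equation is classical; it is used for smooth helical data in \cite{GZ}. Theorem \ref{T2} is an instance of the Beurling--Helson phenomenon \cite{BH,Le}: nonlinear changes of variable do not preserve absolutely convergent Fourier series.

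Section 2 contains the harmonic analysis, Section 3 the consequences of the symmetry, and Section 4 the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in the Appendix.

\medbreak\noindent{\bf Notations.}
We write $a\lesssim b$ for $a\le Cb$ with an absolute constant $C$, and $C_0$ for constants that depend only on the norms of the data. The norm $\|\cdot\|_p$ is that of $L^p(D)$ or $L^p(\RR^2)$, according to the function. We put $r=|x|$ and $\jx=|h|=(1+r^2)^{1/2}$. The cylindrical components of $u$ are $u_r,u_\theta,u_z$. The mean of $f$ in $z$ is $\bar f$, and $\PP$ is the orthogonal projection of $L^2(D)$ onto divergence free fields.

\section{Functional tools}

Let $\dD_j=\varphi(-i2^{-j}\nabla_x)$, where $\varphi$ is smooth, real, radial, supported in $\{3/4\le|\xi|\le8/3\}$, and $\sum_j\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. These operators commute with rotations. We use the following standard facts on $\RR^2$, valid for $1\le p\le q\le\infty$ and $s>0$ \cite[Lemmas 2.1 and 2.4]{BCD}:
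\begin{gather}
\|\nabla\dD_jf\|_p\approx2^j\|\dD_jf\|_p,\qquad
\|\dD_jf\|_q\lesssim2^{2j(\frac1p-\frac1q)}\|f\|_p,\label{bern}\\
\|e^{s\Delta_x}\dD_jf\|_p\lesssim e^{-c4^js}\|\dD_jf\|_p .\label{heat}
\end{gather}
As usual, an element of $\dot B^0_{p,1}$ or $\cB_p$ is the sum of its blocks, so it lies in $L^p$. With $(p_0,p_1,p_2)=(1,2,\infty)$, define for a function $w$ on $\RR^2$
$$
N(w)=\sum_{k=0}^2\ \sum_{|\alpha|\le k}\|x^\alpha w\|_{\dot B^0_{p_k,1}} .
$$
In particular $\|\jx^kw\|_{p_k}\lesssim N(w)$. No ambiguity modulo polynomials arises here: if $w\in L^1$ and $|\alpha|\le2$, the low frequency cut-offs of $x^\alpha w$ tend to zero by dominated convergence.

\begin{lemma}\label{divcurl}
Let $U\in L^2(D)$ be a vector field such that $G=(\curl U,\dv U)$ is bounded. Then
$$
\|U-\bar U\|_\infty\lesssim\|G\|_\infty,\qquad
\|\dD_jU\|_\infty\lesssim2^{-j}\|\dD_jG\|_\infty .
$$
\end{lemma}

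\begin{proof}
We have $U=\int_0^\infty e^{s\Delta}(\curl\curl U-\nabla\dv U)\,ds$, and $\nabla e^{s\Delta/2}$ has norm $\lesssim s^{-1/2}$ on $L^\infty$. Hence
$$
\|U\|_\infty\lesssim\int_0^\infty s^{-1/2}\|e^{s\Delta/2}G\|_\infty\,ds .
$$
Apply this to $U-\bar U$ and to $\dD_jU$. In the first case the heat flow in $z$ acts on a function of mean zero and yields a factor $e^{-s/2}$. In the second, \eqref{heat} yields a factor $e^{-c4^js/2}$.
\end{proof}

\begin{lemma}\label{comp}
Let $\Phi$ be a measure-preserving bi-Lipschitz map of $\RR^2$ onto itself, with $\|\nabla\Phi^{\pm1}\|_\infty\le e^V$ and $\|\Phi-{\rm Id}\|_\infty\le\delta$. Then
$$
N(w\circ\Phi^{-1})\lesssim(1+\delta)^2(1+V)N(w).
$$
\end{lemma}

\begin{proof}
For a function $b$ with $|b|\le1$ and $|\nabla b|\le L$, let $T_bf=(bf)\circ\Phi^{-1}$. Its transpose is $f\mapsto b\,(f\circ\Phi)$. Each of these two operators $T$ satisfies, for every $p$,
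$$
\|Tf\|_p\le\|f\|_p,\qquad \|\nabla Tf\|_p\le e^V(\|\nabla f\|_p+L\|f\|_p).
$$
Using \eqref{bern} with $T_b$ when $j\ge l$, and with its transpose when $j<l$, we get
$$
\|\dD_jT_b\dD_l\|_{L^p\to L^p}\lesssim\min\big\{1,\ e^V2^{-|j-l|}+e^VL2^{-j}\big\}.
$$
The sum of the right side over $j\in\ZZ$ is $\lesssim1+V$ if $L=0$. Its sum over $j\ge0$ is $\lesssim1+V$ if $L\lesssim e^V$. Writing $f=\sum_l\dD_l(\dD_{l-1}+\dD_l+\dD_{l+1})f$, we deduce
\begin{align}
\|T_1f\|_{\dot B^0_{p_k,1}}&\lesssim(1+V)\|f\|_{\dot B^0_{p_k,1}} &&(k=0,1,2),\label{v1}\\
\|T_bf\|_{\dot B^0_{p_k,1}}&\lesssim(1+V)\|f\|_{\dot B^0_{p_k,1}}+\|f\|_{p_{k-1}} &&(k=1,2,\ L\lesssim e^V).\label{v2}
\end{align}
In \eqref{v2} the blocks $j<0$ are summed by means of $\|\dD_jT_bf\|_{p_k}\lesssim2^j\|f\|_{p_{k-1}}$.

Now let $|\alpha|\le k$ and $d=\Phi-{\rm Id}$, so that $|d|\le\delta$ and $|\nabla d|\le2e^V$. Expand the power in
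$$
x^\alpha(w\circ\Phi^{-1})=\big((x+d)^\alpha w\big)\circ\Phi^{-1}.
$$
We obtain $T_1(x^\alpha w)$ and at most three terms $(1+\delta)^2T_b(x^\beta w)$ with $|\beta|\le k-1$, $|b|\le1$ and $|\nabla b|\lesssim e^V$. Since $\|x^\beta w\|_{p_{k-1}}\le N(w)$, the lemma follows from \eqref{v1} and \eqref{v2}.
\end{proof}

\section{Geometric properties of helicoidal fields}

Differentiating in $s$ shows that invariant functions $f$ and invariant fields $u$ satisfy
\begin{equation}\label{inv}
h\cdot\nabla f=0,\qquad h\cdot\nabla u=u\cdot\nabla h=e_z\times u .
\end{equation}
To an invariant field $u$ we associate the planar field
$$
\tilde u=\big((u_1,u_2)-u_z\,x^\perp\big)_{|z=0}.
$$

\begin{proposition}\label{geom}
Let $u\in L^2(D)$ be invariant and divergence free.
\begin{enumerate}
\item[(i)] The vertical mean of $u_r$ vanishes.
\item[(ii)] If $u\in H^1$, then $u$ is helicoidal if and only if $\omega=\omega_zh$.
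\item[(iii)] If $u$ is Lipschitz, then $\dv\tilde u=0$. If also $f$ is continuous and invariant, with profile $w$, then in the sense of distributions $u\cdot\nabla f$ is invariant with profile $\tilde u\cdot\nabla w$, and
$$
\curl(fh\times u)=(u\cdot\nabla f)\,h .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The cylindrical components of $\bar u$ depend only on $r$. As $\dv\bar u=0$, we have $\bar u_r=c/r$, and $c=0$ because $\bar u\in L^2$.

(ii) By \eqref{inv} and $\curl h=2e_z$,
$$
\nabla(u\cdot h)=h\cdot\nabla u+u\cdot\nabla h+u\times\curl h+h\times\omega=h\times\omega .
$$
So $\omega=\omega_zh$ if and only if $u\cdot h$ is constant. Such a constant is zero, since $u\in L^2$ and $1/|h|\notin L^2$.

(iii) The field $u-u_zh$ is horizontal and equals $\tilde u$ on $\{z=0\}$. By \eqref{inv} it is divergence free and acts on invariant functions as $u$ does. Finally $\dv(fh)=0$, so
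$$
\curl(fh\times u)=u\cdot\nabla(fh)-fh\cdot\nabla u=(u\cdot\nabla f)h .
$$
These computations extend from smooth to continuous $w$ by approximation.
\end{proof}

Let $u\in H^1$ be helicoidal and divergence free, and let $w$ be the profile of $\omega_z$. Then $\omega(x,z)=w(R_{-z}x)h$. On each horizontal plane, a component of $\omega$ (respectively of $x_i\omega$) is therefore a rotation of a bounded linear combination of the $x^\alpha w$ with $|\alpha|\le1$ (respectively $|\alpha|\le2$). On the plane $z=0$ all these $x^\alpha w$ occur, up to sign. Hence
\begin{equation}\label{equiv}
\|\omega_z\|_{\cB_1}+\|\omega\|_{\cB_2}+\|(1,x_1,x_2)\omega\|_{\cB_\infty}\approx N(w).
\end{equation}

\begin{lemma}\label{BS}
For such a field $u$, assume that $E=\|\jx u\|_2$ and $N(w)$ are finite. Then
\begin{align}
\|u\|_\infty&\lesssim\|w\|_1+\|\jx w\|_\infty,\label{b1}\\
\|\jx u\|_\infty&\lesssim E+\|\jx^2w\|_\infty,\label{b2}\\
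\|\nabla u\|_\infty+\|\nabla\tilde u\|_\infty&\lesssim E+N(w).\label{b3}
\end{align}
\end{lemma}

\begin{proof}
Proposition \ref{geom}(i), Stokes' formula and $u\cdot h=0$ give
$$
\bar u_r=0,\qquad \bar u_\theta=\frac1{2\pi r}\int_{|x|<r}w\,dx,\qquad \bar u_z=-r\bar u_\theta .
$$
Thus $\|\bar u\|_\infty\lesssim\|w\|_1+\|w\|_\infty$. Lemma \ref{divcurl} bounds $u-\bar u$ by $\|\omega\|_\infty=\|\jx w\|_\infty$, which proves \eqref{b1}.

Let $\ell\in\{1,x_1,x_2\}$ and $\sigma_j=\max_{|\alpha|\le2}\|\dD_j(x^\alpha w)\|_\infty$. We claim that
\begin{equation}\label{blocks}
\|\dD_j(\ell u)\|_\infty\lesssim
\begin{cases}2^jE,& j<0,\\ 2^{-j}\sigma_j,& j\ge0.\end{cases}
\end{equation}
The first bound follows from \eqref{bern}, because $\jx u$ has the same $L^2$ norm on every horizontal plane. For the second, note that $\|\dD_j(\ell\omega)\|_\infty\lesssim\sigma_j$ and
$$
\curl(\ell u)=\ell\omega+\nabla\ell\times u,\qquad \dv(\ell u)=\nabla\ell\cdot u .
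$$
Then apply Lemma \ref{divcurl}, first with $\ell=1$ and next with $\ell=x_1,x_2$.

Summing \eqref{blocks} gives \eqref{b2}, since $\sigma_j\lesssim\|\jx^2w\|_\infty$. Multiplying by $2^j$ before summing gives $\|\nabla_x(\ell u)\|_\infty\lesssim E+N(w)$. This bounds $\nabla_xu$ and $\nabla\tilde u$. It also bounds $\partial_zu$, which equals $e_z\times u+\partial_1(x_2u)-\partial_2(x_1u)$ by \eqref{inv}.
\end{proof}

\begin{lemma}\label{leray}
If $F$ is an invariant field with $\jx F\in L^2(D)$, then $\PP F$ is invariant and $\|\jx\PP F\|_2\le3\|\jx F\|_2$.
\end{lemma}

\begin{proof}
The field $U=\PP F$ is invariant because $\PP$ commutes with the isometries of $D$. Write $F=U+\nabla q$, and let $\phi(r)=\min(\jx,M)$. We have $\int U\cdot\nabla q=0$, and $\phi^2-M^2$ has compact support. Therefore
$$
-\int\phi^2\,U\cdot\nabla q=-\int(\phi^2-M^2)\,U\cdot\nabla q=2\int q\,\phi\phi'U_r=2\int(q-\bar q)\,\phi\phi'U_r ,
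$$
where the last step uses Proposition \ref{geom}(i). Now $|\phi'|\le1$ and $\|q-\bar q\|_2\le\|\partial_zq\|_2\le\|F\|_2$. Hence $\|\phi U\|_2^2\le\|\phi U\|_2(\|\phi F\|_2+2\|F\|_2)$, and we let $M\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Since $u\cdot\nabla u=\omega\times u+\nabla|u|^2/2$, in the uniqueness class of the theorem the system (E) is equivalent to
\begin{equation}\label{mild}
u(t)=u^0-\int_0^t\PP(\omega\times u)\,d\tau .
\end{equation}
Let $w^0$ be the profile of $\omega^0_z$. We have $u^0\in H^1$, and $N(w^0)\le C_0$ by \eqref{equiv}.

Call a field $u^m\in C(\RR_+;L^2)$ \emph{admissible} if it is helicoidal and divergence free, its vorticity is $\omega^m=w^m(t,R_{-z}x)h$, and $\|\jx u^m\|_2+N(w^m)$ is locally bounded in time. The time-independent field $u^0$ is admissible.

Given an admissible $u^m$, Lemma \ref{BS} shows that $\tilde u^m$ is bounded and Lipschitz in $x$, locally uniformly in time. It is also divergence free. Its flow $\Phi^m_t$ therefore satisfies the hypotheses of Lemma \ref{comp} with
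\begin{equation}\label{dV}
\delta=\int_0^t\|\tilde u^m\|_\infty\,d\tau,\qquad V=\int_0^t\|\nabla\tilde u^m\|_\infty\,d\tau .
\end{equation}
We define
\begin{equation}\label{scheme}
\begin{gathered}
w^{m+1}(t)=w^0\circ(\Phi^m_t)^{-1},\qquad \omega^{m+1}=w^{m+1}(t,R_{-z}x)\,h,\\
u^{m+1}(t)=u^0-\int_0^t\PP(\omega^{m+1}\times u^m)\,d\tau .
\end{gathered}
\end{equation}
By Lemma \ref{comp}, $N(w^{m+1})$ is locally bounded. In particular so is $\|\jx\omega^{m+1}\|_\infty$. By Lemma \ref{leray}, $u^{m+1}$ is then invariant and $\|\jx u^{m+1}\|_2$ is locally bounded.

Since $\partial_tw^{m+1}+\tilde u^m\cdot\nabla w^{m+1}=0$, Proposition \ref{geom}(iii) gives $\curl(\omega^{m+1}\times u^m)=-\partial_t\omega^{m+1}$. Hence $\curl u^{m+1}=\omega^{m+1}$, and $u^{m+1}$ is helicoidal by Proposition \ref{geom}(ii). So $u^{m+1}$ is admissible, and all the iterates are defined for all times.

\subsection{A priori estimates}

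\begin{proposition}\label{apriori}
There is a constant $C_0$ such that, for all $m$ and $t$,
$$
\|\jx u^m(t)\|_{L^2\cap L^\infty}\le C_0e^{C_0t},\qquad N(w^m(t))\le C_0\exp(e^{C_0t}).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the velocity.} Put $\rho_m(t)=1+\int_0^t\|u^m\|_\infty\,d\tau$. Since $x\cdot\tilde u^m=x_1u^m_1+x_2u^m_2$, trajectories move away from the origin at speed at most $\|u^m\|_\infty$. So $\langle\Phi^m_t(x)\rangle\le\rho_m(t)\jx$, and for $k\ge0$ and $1\le p\le\infty$,
\begin{equation}\label{weights}
\|\jx^kw^{m+1}(t)\|_p\le\rho_m(t)^k\,\|\jx^kw^0\|_p .
\end{equation}
By \eqref{b1} there is a constant $K\le C_0$ such that $\|u^0\|_\infty\le K$ and
$$
\|u^{m+1}(t)\|_\infty\le K\Big(1+\int_0^t\|u^m\|_\infty\,d\tau\Big).
$$
Induction gives $\|u^m(t)\|_\infty\le Ke^{Kt}$ and $\rho_m(t)\le e^{Kt}$. By \eqref{weights}, it follows that $\|\omega^m\|_2$ and $\|\jx\omega^m\|_\infty=\|\jx^2w^m\|_\infty$ are at most $C_0e^{C_0t}$.

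\emph{Step 2: the weighted velocity.} From \eqref{scheme} and Lemma \ref{leray} we get, one after the other,
\begin{align*}
\|u^{m+1}(t)\|_2&\le\|u^0\|_2+\int_0^t\|\omega^{m+1}\|_2\|u^m\|_\infty\,d\tau\le C_0e^{C_0t},\\
\|\jx u^{m+1}(t)\|_2&\le\|\jx u^0\|_2+3\int_0^t\|\jx\omega^{m+1}\|_\infty\|u^m\|_2\,d\tau\le C_0e^{C_0t}.
\end{align*}
Then \eqref{b2} gives $\|\jx u^m(t)\|_\infty\le C_0e^{C_0t}$.

\emph{Step 3: the Besov norms.} By Step 2 and \eqref{b3}, the quantities in \eqref{dV} satisfy
$$
\delta\le C_0e^{C_0t},\qquad V\le C_0e^{C_0t}+C\int_0^tN(w^m)\,d\tau .
$$
Lemma \ref{comp} thus provides a function $g(t)=C_0e^{C_0t}\ge N(w^0)$, independent of $m$, such that
$$
N(w^{m+1}(t))\le g(t)\Big(1+\int_0^tN(w^m)\,d\tau\Big).
$$
Induction gives $N(w^m(t))\le g(t)\exp\int_0^tg$. This is the claimed bound, with a larger $C_0$.
\end{proof}

\subsection{Existence and uniqueness}

Let $a\in H^1$ and $v\in W^{1,\infty}$ be divergence free. Since $\curl a\times v=v\cdot\nabla a-\sum_iv_i\nabla a_i$, integration by parts gives
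\begin{equation}\label{energy}
\Big|\int(\curl a\times v)\cdot a\Big|=\Big|\int(a\cdot\nabla v)\cdot a\Big|\le\|\nabla v\|_\infty\|a\|_2^2 .
\end{equation}
For $m\ge1$, the difference $a^m=u^{m+1}-u^m$ vanishes at $t=0$ and solves
$$
\partial_ta^m=-\PP\big(\curl a^m\times u^m+\omega^m\times a^{m-1}\big).
$$
Fix $T>0$. By \eqref{b3} and Proposition \ref{apriori}, $\|\nabla u^m\|_\infty$ is bounded on $[0,T]$, uniformly in $m$, and hence so is $\|\omega^m\|_\infty$. So \eqref{energy} and Gronwall's lemma give
$$
\|a^m(t)\|_2\le C_T\int_0^t\|a^{m-1}\|_2\,d\tau\qquad(0\le t\le T).
$$
Thus $\sup_{[0,T]}\|a^m\|_2=O((C_TT)^m/m!)$, and $u^m$ converges in $C([0,T];L^2)$ for every $T$. The limit $u$ is helicoidal and divergence free. For each $t$, $\omega^m\to\omega$ weakly-$*$ in $L^\infty$, so \eqref{scheme} passes to the limit and gives \eqref{mild}.

Let $w$ be the profile of $\omega_z$. For $|\alpha|\le2$, the functions $x^\alpha w^m(t)$ converge to $x^\alpha w(t)$ weakly-$*$ in $L^\infty$, so their dyadic blocks converge pointwise. By Fatou's lemma, $u$ and $w$ inherit the bounds of Proposition \ref{apriori}. Together with \eqref{equiv} and \eqref{b3}, these are the estimates of the theorem.

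We also note that the fields $\tilde u^m$ are uniformly Lipschitz on $[0,T]$ and converge locally uniformly. Their flows therefore converge to the flow $\Phi_t$ of $\tilde u$, and
\begin{equation}\label{lagr}
w(t)=w^0\circ\Phi_t^{-1}.
\end{equation}

Finally, let $u'$ be another solution in the uniqueness class, with vorticity $\omega'$. Then $a=u-u'\in L^\infty_{loc}(\RR_+;H^1)$ solves
$$
\partial_ta=-\PP(\curl a\times u+\omega'\times a),\qquad a(0)=0 .
$$
The field $\omega'\times a$ is orthogonal to $a$. Hence \eqref{energy} gives $\frac{d}{dt}\|a\|_2^2\le2\|\nabla u\|_\infty\|a\|_2^2$, and $a=0$. \qed

\appendix
\section{Proof of Theorem \ref{T2}}

Let $(r,\theta)$ be polar coordinates, and let $Q_n$ be the projection onto the angular mode $e^{in\theta}$. If $\omega_z$ has profile $w$, its $n$-th vertical Fourier coefficient is $Q_{-n}w$. Consequently
\begin{equation}\label{modes}
\|x^\alpha\omega_z\|_{\sB^0_{p,1}}=\sum_n\|x^\alpha Q_nw\|_{\dot B^0_{p,1}},\qquad
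\|\omega_z\|_{\sB^0_{p,1}}\ge\sum_n\|Q_nw\|_p .
\end{equation}
Implicit constants may now depend on the cut-offs $\chi$ and $\eta$ chosen below.

\emph{Step 1: the datum.} Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,4]$, and set
$$
\psi=\chi(r)\Big(\frac{r^2}2\cos3\theta+\sum_{k\ge2}k^{-2}4^{-k}\cos(2^k\theta)\Big)\in C_c^2(\RR^2).
$$
Let $u^0\in C^1_c(D)$ be the invariant field given on $\{z=0\}$ by
$$
u^0_r=-\frac{\partial_\theta\psi}r,\qquad u^0_\theta=\frac{\partial_r\psi}{1+r^2},\qquad u^0_z=-ru^0_\theta .
$$
It is helicoidal and $\tilde u^0=\nabla^\perp\psi$, so it is divergence free. On $1\le r\le4$, the angular velocity of $\tilde u^0$ is $r^{-1}\partial_r\psi=\cos3\theta$. Moreover
$$
w^0=\frac1r\partial_r\Big(\frac{r\,\partial_r\psi}{1+r^2}\Big)+\frac{\partial_\theta^2\psi}{r^2}
=g(r)\cos3\theta+\sum_{k\ge2}k^{-2}g_k(r)\cos(2^k\theta).
$$
Here $g$ and the $g_k$ are supported in the support of $\chi$ and bounded in $C^1$, uniformly in $k$, and $g_k=-r^{-2}$ on $[1,4]$.

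To check \eqref{AS}, consider $f=G(r)e^{i\nu\theta}$ with $\nu\in\ZZ\setminus\{0\}$, where $G$ is supported in the support of $\chi$ and $\|G\|_{C^1}\lesssim1$. Then $\|\nabla f\|_p\lesssim|\nu|$ and $f=\dv(fx^\perp)/(i\nu)$. By \eqref{bern},
$$
\|\dD_jf\|_p\lesssim\min\big(|\nu|2^{-j},\,2^j/|\nu|\big),\qquad\text{so}\qquad\|f\|_{\dot B^0_{p,1}}\lesssim1 .
$$
All modes of $w^0$ have $|n|\ge3$. Hence, for $|\alpha|\le2$, multiplying one of them by $x^\alpha$ produces at most three terms of this form. Since $\sum k^{-2}<\infty$, \eqref{modes} gives $x^\alpha\omega^0_z\in\sB^0_{p,1}$ for all $p$, which proves \eqref{AS}. These functions also have zero vertical mean, so they are mean free, as the definition in \cite{AS} requires.

\emph{Step 2: the flow for short times.} Let $u$ be the solution given by Theorem \ref{T1}, and let $t\le1$. By \eqref{mild} and invariance, $u(t)-u^0$ is $O(t)$ in $L^2$ of the plane $\{z=0\}$. It is also uniformly Lipschitz. The planar inequality $\|f\|_\infty^2\lesssim\|f\|_2\|\nabla f\|_\infty$ shows that it is $O(t^{1/2})$ in $L^\infty$. Therefore $\Phi_t(x)=x+t\tilde u^0(x)+O(t^{3/2})$ for $|x|\le4$. For $1\le r\le4$ and small $t$, the polar coordinates of $\Phi_t(x)$ are thus
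\begin{equation}\label{polar}
r'=r+O(t),\qquad\theta'=\theta+t\cos3\theta+O(t^{3/2}).
\end{equation}

\emph{Step 3: a test function.} Fix a nonzero $\eta\ge0$ in $C_c^\infty(2,3)$. For small $t>0$, choose $\lambda=2^k$ with $t^{-4/3}\le\lambda<2t^{-4/3}$, and put
$$
F=\eta(r)\,e^{-i\lambda(\theta-t\cos3\theta)} .
$$
By \eqref{polar}, $\theta'-t\cos3\theta'=\theta+O(t^{3/2})$. Since $\lambda t^{3/2}\lesssim t^{1/6}$, we get
$$
F\circ\Phi_t=\eta(r)e^{-i\lambda\theta}+O(t^{1/6})
$$
uniformly on $\RR^2$. Indeed, both functions vanish outside $1\le r\le4$, because $\|\Phi_t-{\rm Id}\|_\infty\lesssim t$. By \eqref{lagr},
$$
\int w(t)F\,dx=\int w^0\,(F\circ\Phi_t)\,dx=-\frac{\pi}{k^2}\int\frac{\eta(r)}r\,dr+O(t^{1/6}).
$$
As $k\approx|\log t|$, the modulus of this integral is $\gtrsim|\log t|^{-2}$ for small $t$.

On the other hand, all angular modes of $F$ are small. Van der Corput's lemma \cite[Chapter VIII, Proposition 2]{St} states that if $\phi$ is real and smooth, $l\ge2$, and $|\phi^{(l)}|\ge s$ on an interval $I$, then $|\int_Ie^{i\phi}|\le C_ls^{-1/l}$. Take $\phi=\lambda t\cos3\theta-(\lambda+n)\theta$. The circle splits into twelve arcs, on each of which $|\phi''|\ge\lambda t$ or $|\phi'''|\ge\lambda t$. Hence, uniformly in $n$,
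$$
|Q_nF|\lesssim(\lambda t)^{-1/3}\eta(r)\lesssim t^{1/9}\eta(r).
$$
Parseval's identity and H\"older's inequality now give
$$
|\log t|^{-2}\lesssim\Big|\sum_n\int Q_nw(t)\,Q_{-n}F\,dx\Big|\lesssim t^{1/9}\sum_n\|Q_nw(t)\|_p .
$$
With \eqref{modes}, this proves the theorem. \qed

\end{document}
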